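\documentclass[a4paper]{article}

\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{amsthm}
\usepackage[unicode, colorlinks=true, linkcolor=blue, urlcolor=magenta, citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{mainthm}{Main theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\pr}{pr}

\title{Holonomic approximation in every order:\\ convex integration and optimal cost}
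\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Massot and Theillière showed that holonomic approximation of first order jets
  amounts to solving an open and ample differential relation, and they left open
  the case of higher order jets. We prove that it amounts to solving such a
  relation in every order. We also determine how much the submanifold has to be
  deformed. For $r$-jets of maps to $\RR^n$ near an $m$-dimensional cube, the
  error $\epsilon$ can always be reached with a deformation whose slope and volume
  are $O(\epsilon^{-(r-1)m-\min(m,n)})$, and this is optimal for a generic
  section. We find the optimal exponent as well for all sections whose
  holonomy defects have constant rank.
\end{abstract}

\section*{Introduction}

\subsection*{Two sources of flexibility}

A section of the jet space $J^r(M,N)$ prescribes a Taylor polynomial of degree
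$r$ at each point of $M$. It is holonomic if these are the Taylor polynomials of
a single map. Many $h$-principles are proved by one of two methods that produce
holonomic sections. Gromov's convex integration \cite{Gromov,Spring} applies to
relations with a convexity property called ampleness. The holonomic approximation
theorem of Eliashberg and Mishachev \cite{EM01,EM02} approximates an arbitrary
section, but only near a deformed polyhedron of positive codimension.

Massot and Theillière \cite{MT} found that, for $r=1$, the second method is a
special case of the first: the approximation problem is equivalent to an open
and ample relation. They also explained why their approach stops there.
For $r\geqslant2$, convex integration would produce a deformation that is too
flat to be of any use. They left open whether some form of convex integration
could handle higher order jets. The other work closest to ours is that of
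Álvarez-Gavela \cite{AG}. He refined holonomic approximation in every order by
treating one pure derivative at a time, as convex integration does, and by
estimating the wiggling construction of Eliashberg and Mishachev.

We first extend the theorem of \cite{MT} to every order. The relation we use is
different from theirs, even for $r=1$, and its ampleness takes only a few lines
to check. We then ask how much the polyhedron must be stretched to achieve a
given error, and we find the optimal rate in all dimensions and all orders.
We know of no earlier determination of this rate.

\subsection*{Holonomic approximation in every order}

We use the local model of \cite{MT}, from which global approximation statements
follow by the usual induction on cells. Fix $m,n,r\geqslant1$ and $k\geqslant0$.
Points of $\RR^m\times\RR\times\RR^k$ are written $(x,y,z)$, and $J^r$ stands for
$J^r(\RR^m\times\RR\times\RR^k,\RR^n)$. All maps and sections are smooth. A
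section $\sigma$ of $J^r$ has components $\sigma_\beta$ with values in $\RR^n$,
one for each multi-index with $|\beta|\leqslant r$, and we measure it with the
sup norm. Let $I=[0,1]^m$ and $A=I\times\{0\}\times\{0\}$. A real function
$\delta$ defined near $I$ deforms $A$ into
\[
  A_\delta=\{(x,\delta(x),0)\;|\;x\in I\}.
\]

\begin{definition}
  Let $\sigma$ be a section of $J^r$ defined near $A$. A \emph{holonomic
  $\epsilon$-approximation} of $\sigma$ is a pair $(\delta,f_1)$ such that
  $|\delta|<\epsilon$ on $I$ and $\|j^rf_1-\sigma\|<\epsilon$ near $A_\delta$.
\end{definition}

In \cite{MT} the unknown functions are $\delta$ and the restriction of $f_1$ to
$A_\delta$. We record instead the whole Taylor polynomial of $f_1$ in the
variables $(y,z)$, written in a basis that does not move with $\delta$. Let $E$
be the space of polynomial maps from $\RR\times\RR^k$ to $\RR^n$ of degree at
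most $r$. A map $h:\RR^m\to E$ defines a map $\hat h(x,y,z)=h(x)(y,z)$, and we
get
\[
  \ev:\RR\times J^r(\RR^m,E)\to J^r,\qquad
  \big(y,j^rh(x)\big)\mapsto j^r\hat h(x,y,0).
\]

\begin{definition}\label{def:rel}
  The relation associated to an open set $\U\subset J^r$ is
  \[
    \Rel(\U)=\ev^{-1}(\U)\subset\RR\times J^r(\RR^m,E).
  \]
  Its \emph{solutions} are the pairs $(\delta,h)$ such that
  $(\delta(x),j^rh(x))\in\Rel(\U)$ for all $x\in I$.
\end{definition}

The holonomic $\epsilon$-approximation problem corresponds to the open set
$\U(\sigma,\epsilon)$ of jets that lie over $\{|y|<\epsilon\}$ and are at
distance less than $\epsilon$ from $\sigma$.

No derivative of $\delta$ occurs in Definition~\ref{def:rel}. Thus $\delta$ is
a \emph{control}, which may oscillate with fixed amplitude and arbitrarily
high frequency. This removes the difficulty pointed out in \cite{MT}. Relations
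with a control belong to Gromov's theory, and
Section~\ref{sec:ample} recalls what ampleness means for them. The third part of
the next statement shows that one can also use an ordinary subset of a jet
space.

\begin{mainthm}
  Let $r\geqslant1$ and let $\U$ be any open subset of $J^r$.
  \begin{enumerate}
    \item Fix $\delta$. For every map $f_1$ defined near $A_\delta$ there is a
    unique $h:I\to E$ such that $j^r\hat h=j^rf_1$ along $A_\delta$, and every
    $h$ arises in this way. The section $j^rf_1$ takes values in $\U$ near
    $A_\delta$ if and only if $(\delta,h)$ is a solution of $\Rel(\U)$.
    \item The relation $\Rel(\U)$ is open, and it is ample in each of the orders
    $1,\dots,r$.
    \item Substituting $y=|D^ru_+|^2-|D^ru_-|^2$ turns $\Rel(\U)$ into an open
    and ample subset of $J^r(\RR^m,E\times\RR^2\times\RR^2)$, with unknown
    $(h,u_+,u_-)$. Every solution of $\Rel(\U)$ comes from a solution of this
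    relation.
  \end{enumerate}
\end{mainthm}

Convex integration therefore recovers the local form of the theorem of Eliashberg
and Mishachev with no restriction on the order.

\begin{cor}[\cite{EM01}]\label{cor:EM}
  Every section of $J^r$ defined near $A$ has a holonomic
  $\epsilon$-approximation for every $\epsilon>0$. The relative and parametric
  versions hold too.
\end{cor}

\subsection*{The cost of an approximation}

The failure of $\sigma$ to be holonomic along $A$ is measured by the pullbacks of
the contact forms of $J^r$. These are the $\RR^n$-valued $1$-forms
\[
  \theta_\beta=d\sigma_\beta-\sum_{i=1}^m\sigma_{\beta+1_i}\,dx_i,
  \qquad|\beta|<r,
\]
on a neighborhood of $I$ in $\RR^m$, where $1_i$ is the multi-index of
$\partial/\partial x_i$. For $0\leqslant j<r$, the \emph{defect of order $j$} at
$x$ is the linear map $\Theta_j(x)=(\theta_\beta(x))_{|\beta|\leqslant j}$
defined on $\RR^m$. Let $j_0\in\{0,\dots,r-1\}$ be the largest integer such that
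$\Theta_j$ vanishes on $I$ for all $j<j_0$. We set
\[
  q(\sigma)=\max_{x\in I}\sum_{j=0}^{r-1}\rk\Theta_j(x),
  \qquad
  q^+(\sigma)=(r-1-j_0)\,m+\max_{x\in I}\rk\Theta_{j_0}(x).
\]
We call $\|d\delta\|_0=\max_I|d\delta|$ the slope of $\delta$. Note that
$\vol(A_\delta)\leqslant1+\|d\delta\|_0$.

\begin{theorem}\label{thm:cost}
  Let $\sigma$ be a section of $J^r$ defined near $A$. There are positive
  constants $c$ and $C$ such that the following hold for all small enough
  $\epsilon$.
  \begin{enumerate}
    \item Every holonomic $\epsilon$-approximation of $\sigma$ has
    $\vol(A_\delta)\geqslant c\,\epsilon^{-q(\sigma)}$.
    \item There is one with $\|d\delta\|_0\leqslant C\epsilon^{-q^+(\sigma)}$.
    \item If each $\Theta_j$ has constant rank near $I$, there is one with
    $\|d\delta\|_0\leqslant C\epsilon^{-q(\sigma)}$.
  \end{enumerate}
\end{theorem}

\begin{cor}\label{cor:generic}
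  Let $q_{\max}=(r-1)m+\min(m,n)$. Every section has holonomic
  $\epsilon$-approximations with slope and volume $O(\epsilon^{-q_{\max}})$. For
  an open and dense set of sections, both bounds are optimal up to a constant
  factor.
\end{cor}

\begin{proof}
  All ranks are at most $m$ and $\rk\Theta_0\leqslant n$, so
  $q\leqslant q^+\leqslant q_{\max}$. The condition $q=q_{\max}$ is $C^1$-open.
  It is $C^\infty$-dense because the forms $\theta_\beta$ at a given point can be
  perturbed arbitrarily through the derivatives $d\sigma_\beta$, and
  $\Theta_j$ has more than $m$ scalar components when $j\geqslant1$.
\end{proof}

The lower bound holds for all deformations of $A$, including those that are not
graphs and those that use the $\RR^k$ direction. The theorem also gives the
optimal width of the neighborhood of $A_\delta$ on which the approximation can
hold (Remark~\ref{rem:width}).

If $r=1$ or $m=1$ then $q=q^+$, so the exponent is known for every section. In
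general, the ranks of any section are locally constant on a dense open subset
of $I$, and the third part gives the exponent on small cubes in that subset. We
do not determine the exponent of a non-generic section whose ranks jump and for
which $q<q^+$.

\subsection*{A mountain path of order $r$}

Take $m=n=1$ and $k=0$. Let $\sigma_0(x,y)=x$, and let all other components of
$\sigma$ vanish. For $r=1$ this is the mountain path of \cite{EM02,MT}. We now
require all derivatives of orders $1$ to $r$ to be small along the path. A
solution is
\[
  \delta(x)=\eta\cos Nx,\qquad
  f_1(x,y)=2^r\int_0^x\cos(rNs)\Big(\cos Ns-\frac y\eta\Big)^r\,ds.
\]
Indeed $\partial_xf_1$ is divisible by $(y-\delta(x))^r$, so every derivative of
order at most $r$ that involves $x$ vanishes on $A_\delta$. For every $b$, the
mean value of $s\mapsto2^r\cos(rs)(\cos s-b)^r$ is $1$. Hence
$f_1=x+\Gamma(Nx,y/\eta)/N$ for a fixed function $\Gamma$ that is periodic in its
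first variable, and the remaining errors are $O(N^{-1}\eta^{-r})$. We can take
$\eta=\epsilon/2$ and $N=C\epsilon^{-r-1}$. The length of the path is then of
order $\epsilon^{-r}$, which is optimal since $q(\sigma)=r$.

This example also shows why $\delta$ is treated as a control. Let
$r\geqslant2$ and let $(\delta,f_1)$ be any solution. Along $A_\delta$, the
derivative of $f_1-y\,\partial_yf_1$ with respect to $x$ is
$\partial_xf_1-\delta\,\partial_x\partial_yf_1-\delta\delta'\,\partial_y^2f_1$.
Integrating gives
$\epsilon\|\delta\|_0\|\delta'\|_0\geqslant1-3\epsilon-3\epsilon^2$. So, for small
$\epsilon$, there is no sequence of solutions with bounded slope and with
amplitude tending to zero. Corrugating $\delta$ as an ordinary unknown would
produce exactly such a sequence.

\paragraph{Outline}

Section~\ref{sec:ample} recalls the definition of ampleness.
Section~\ref{sec:ha} proves the main theorem and Corollary~\ref{cor:EM}.
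Section~\ref{sec:cost} proves Theorem~\ref{thm:cost} and is independent of the
other two.

\section{Ample relations with a control}\label{sec:ample}

This section is expository. Let $E$ and $F$ be finite dimensional vector spaces.
A point of $J^l(\RR^m,E)$ over $x$ is a tuple $\xi=(\xi_0,\dots,\xi_l)$, where
$\xi_j$ is a symmetric $j$-linear map from $\RR^m$ to $E$. A \emph{principal
subspace} of $J^l(\RR^m,E)$ is an affine space
\[
  P=\{\xi+\lambda^{\otimes l}\otimes e\;|\;e\in E\},
\]
where $\lambda$ is a non-zero linear form on $\RR^m$. The powers
$\lambda^{\otimes l}$ span the space of symmetric $l$-linear forms.

A relation of order $r$ with control in $F$ is a subset $\Rel$ of
$F\times J^r(\RR^m,E)$. Ordinary relations are the case $F=0$. A \emph{formal
solution} consists of a map $\delta$ to $F$ and a section $\xi$ of
$J^r(\RR^m,E)$ such that $(\delta,\xi)$ maps $I$ into $\Rel$. It is a solution if
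$\xi=j^r\xi_0$. We write $\pi_l:\Rel\to J^l(\RR^m,E)$ for the projection.

\begin{definition}[Gromov]\label{def:ample}
  An open relation $\Rel$ is \emph{ample in order $l$} if, for every principal
  subspace $P\subset J^l(\RR^m,E)$, the image of each connected component of
  $\pi_l^{-1}(P)$ has convex hull $P$. It is \emph{ample} if this holds for
  $l=1,\dots,r$.
\end{definition}

This is a special case of ampleness for relations \emph{over} a jet space; see
\cite[Section~2.4]{Gromov}, \cite{Spring} and the recent account in \cite{MAdP}.
For $F=0$ and $r=1$ it is the definition used in \cite{MT}. Gromov's convex
integration deforms formal solutions of an open and ample relation into
solutions, treating one order after the other. For $\Rel(\U)$ the required loops
can be written down, so we carry out this process in full in
Section~\ref{sub:corrugation} instead of quoting it.

\section{Holonomic approximation as an ample relation}\label{sec:ha}

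From now on $E$ is the space of polynomials from the introduction.

\subsection{Reduction to polynomial families}

We prove the first part of the main theorem. If $j^r\hat h=j^rf_1$ along
$A_\delta$, then $h(x)$ must be the Taylor polynomial of degree $r$ of
$f_1(x,\cdot,\cdot)$ at $(\delta(x),0)$. Conversely, this formula defines a
smooth map $h$ near $I$, and
\[
  f_1(x,y,z)-\hat h(x,y,z)=O\big((|y-\delta(x)|+|z|)^{r+1}\big).
\]
Near a point $p_0$ of $A_\delta$, the right-hand side is
$O(|(x,y,z)-p_0|^{r+1})$. So $f_1$ and $\hat h$ have the same $r$-jet at $p_0$.
Every $h$ arises, from $f_1=\hat h$. Finally,
$\ev(\delta(x),j^rh(x))=j^rf_1(x,\delta(x),0)$ for $x\in I$. Since $\U$ is open,
this gives the stated equivalence. \qed

\subsection{Ampleness in every order}

For $y\in\RR$, let $E_y\subset E$ be the subspace of polynomials whose
$(r-1)$-jet at $(y,0)$ vanishes. It depends smoothly on $y$. Ampleness comes from
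the following two facts.

\begin{lemma}\label{lem:Ey}
  \leavevmode
  \begin{enumerate}
    \item If $1\leqslant l\leqslant r$ and $e\in E_y$, then
    $\ev(y,\xi+\lambda^{\otimes l}\otimes e)=\ev(y,\xi)$ for every
    $\xi\in J^r(\RR^m,E)$ and every linear form $\lambda$.
    \item When $y$ ranges over a non-empty open interval, the spaces $E_y$ span
    $E$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Over a point $x$, the map $\ev(y,\cdot)$ is linear, and
  $\lambda^{\otimes l}\otimes e$ is the $r$-jet of
  $h:x'\mapsto\lambda(x'-x)^le/l!$. The map $\hat h$ vanishes to order $l+r>r$
  at $(x,y,0)$. This proves the first claim.

  Write $(Y,Z)$ for the variables of the polynomials in $E$. The span in the
  second claim contains $(Y-y)^{r-|\alpha|}Z^\alpha w$ for all
  $|\alpha|\leqslant r$, all $w\in\RR^n$ and all $y$ in the interval. So it
  contains the derivatives of these polynomials with respect to $y$, and hence all
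  $(Y-y)^iZ^\alpha w$ with $i+|\alpha|\leqslant r$. These span $E$.
\end{proof}

\begin{proof}[Proof of the second part of the main theorem]
  The relation is open because $\ev$ is continuous. Let $P$ be a principal
  subspace of $J^l(\RR^m,E)$ with linear form $\lambda$, and let $(y_0,\xi)$ be a
  point of $\pi_l^{-1}(P)$. There is an open interval $\Omega$ containing $y_0$
  such that $\Omega\times\{\xi\}\subset\Rel(\U)$. By the first part of
  Lemma~\ref{lem:Ey}, $\pi_l^{-1}(P)$ contains
  \begin{equation}\label{eq:ruled}
    \big\{(y,\xi+\lambda^{\otimes l}\otimes e)\;|\;y\in\Omega,\ e\in E_y\big\}.
  \end{equation}
  This set is connected and contains $(y_0,\xi)$. Identify $P$ with $E$, taking
  $\pi_l(y_0,\xi)$ as the origin. The image of \eqref{eq:ruled} is then
  $\bigcup_{y\in\Omega}E_y$. The convex hull of a union of linear subspaces is
  their sum, which is $E$ by the second part of the lemma.
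\end{proof}

\begin{proof}[Proof of the third part of the main theorem]
  Here $|D^ru|^2=\sum_{|\alpha|=r}|\partial^\alpha u|^2$, with the Euclidean norm
  on $\RR^2$. Set $Q=|D^ru_+|^2-|D^ru_-|^2$. The new relation is open because $Q$
  is continuous. Given $\delta$, choose $w$ with $4\,\partial_{x_1}^rw=\delta$ and
  set $u_\pm=(w\pm x_1^r/r!,0)$. Then $Q=\delta$, so every solution of $\Rel(\U)$
  lifts.

  We check ampleness in order $r$. Fix a point of the relation, lying over
  $(y_0,\xi)\in\Rel(\U)$, and choose $\Omega$ as above. Completing squares, a
  principal subspace through this point has affine coordinates
  $(e,a,b)\in E\times\RR^2\times\RR^2$ in which $Q=|a|^2-|b|^2+\text{const}$ and
  our point has $e=0$. Each level set $\Sigma_y=\{Q=y\}\subset\RR^4$ is connected.
  Its convex hull is $\RR^4$, since it contains products of arbitrarily large
  circles. The union of the $\Sigma_y$ for $y\in\Omega$ is connected, since $Q$
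  has a continuous right inverse. So
  $\bigcup_{y\in\Omega}E_y\times\Sigma_y$ is a connected subset of the slice that
  contains our point, and its convex hull is $E\times\RR^4$.

  In order $l<r$, the derivatives $D^lu_\pm$ are unconstrained. By varying
  $D^ru_\pm$ inside a fiber of $\pi_l$ as above, we can move $Q$ continuously
  through $\Omega$. The argument using \eqref{eq:ruled} then applies unchanged.
\end{proof}

\subsection{Explicit corrugations}\label{sub:corrugation}

The next proof is Gromov's induction on orders and directions. It uses the higher
order form of the corrugation formula of Theillière \cite{Theilliere}.

\begin{proposition}\label{prop:hprinciple}
  Every formal solution $(\delta,\xi)$ of $\Rel(\U)$ is homotopic through formal
  solutions to a solution, with arbitrarily $C^0$-small changes of $\delta$ and
  $\xi_0$. If $\xi$ is holonomic near a closed set $Z\subset I$, the homotopy can
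  be taken constant near $Z$. The same holds for families with a compact manifold
  of parameters, where $Z$ is closed in the product of this manifold with $I$.
\end{proposition}

\begin{proof}
  Write $h=\xi_0$ and suppose that $\xi_j=D^jh$ for all $j<l$. This is automatic
  for $l=1$. In a basis $(\lambda_i^{\otimes l})$ of symmetric $l$-linear forms we
  have
  \[
    \xi_l=D^lh+\sum_i\lambda_i^{\otimes l}\otimes a_i,
  \]
  where the maps $a_i$ take values in $E$ and vanish near $Z$. By induction, it is
  enough to remove one term $\lambda^{\otimes l}\otimes a$ from this sum.

  Choose a function $\chi$ with values in $[0,1]$ that vanishes near $Z$ and
  equals $1$ on the support of $a$. Choose $\eta>0$, as small as we wish, such
  that $(\delta(x)+y,\xi(x))\in\Rel(\U)$ whenever $x\in I$ and
  $|y|\leqslant\eta$. Fix a Euclidean structure on $E$ and let $\Pi_y$ be the
  orthogonal projection onto $E_y$. By Lemma~\ref{lem:Ey}, the operator
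  \[
    M(x)=\frac1{2\pi}\int_0^{2\pi}\Pi_{\delta(x)+\eta\cos s}\,ds
  \]
  is positive definite. The loop
  \[
    \gamma(x,s)=-\Pi_{\delta(x)+\eta\cos s}\,M(x)^{-1}a(x)
  \]
  has mean value $-a(x)$. It lies in $E_{\delta(x)+\eta\chi(x)\cos s}$, since it
  vanishes where $\chi\neq1$. By Lemma~\ref{lem:Ey} again, the points
  \begin{equation}\label{eq:compact}
    \big(\delta(x)+\eta\chi(x)\cos s,\
    \xi(x)+\tau\,\lambda^{\otimes l}\otimes\gamma(x,s)\big),
    \qquad x\in I,\ s\in\RR,\ \tau\in[0,1],
  \end{equation}
  form a compact subset of $\Rel(\U)$.

  Let $\Gamma(x,s)$ be the solution of $\partial_s^l\Gamma=a+\gamma$ that is
  $2\pi$-periodic in $s$ with zero mean. For large $N$, set
  \[
    \tilde\delta(x)=\delta(x)+\eta\chi(x)\cos N\lambda(x),\qquad
    \tilde h(x)=h(x)+N^{-l}\,\Gamma(x,N\lambda(x)).
  \]
  Define $\tilde\xi_j=D^j\tilde h$ for $j<l$ and $\tilde\xi_j=\xi_j$ for $j>l$,
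  and let
  \[
    \tilde\xi_l=D^l\tilde h+\big(\xi_l-D^lh-\lambda^{\otimes l}\otimes a\big).
  \]
  The chosen term has been removed, and
  $\tilde\xi=\xi+\lambda^{\otimes l}\otimes\gamma(x,N\lambda(x))+O(1/N)$.
  For the homotopy, first move $\delta$ linearly to $\tilde\delta$. This stays in
  $\Rel(\U)$ by the choice of $\eta$. Then move $\xi$ linearly to $\tilde\xi$.
  This stays within $O(1/N)$ of the compact set \eqref{eq:compact}, hence in
  $\Rel(\U)$ when $N$ is large. Nothing moves near $Z$.

  With parameters, we let $\chi$ depend on them and use the same formulas. By
  compactness, $\eta$ and $N$ can be chosen uniformly.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:EM}]
  After subtracting $j^r\sigma_0$, we may assume that $\sigma$ vanishes on every
  open set where it is holonomic. Let $T_x$ be the polynomial of degree at most
  $r$ whose $r$-jet at $(x,0,0)$ is $\sigma(x,0,0)$. Let $\xi(x)$ be the $r$-jet
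  at $x$ of the $E$-valued map $x'\mapsto T_x(x',\cdot,\cdot)$. Then
  $\ev(0,\xi(x))=\sigma(x,0,0)$, so $(0,\xi)$ is a formal solution of
  $\Rel(\U(\sigma,\epsilon))$. It vanishes wherever $\sigma$ does.
  Proposition~\ref{prop:hprinciple} gives a solution $(\delta,h)$, and we take
  $f_1=\hat h$.
\end{proof}

\section{The cost of holonomic approximation}\label{sec:cost}

We identify $x\in\RR^m$ with $(x,0,0)$. As above, $T_x$ is the polynomial on
$\RR^m\times\RR\times\RR^k$ of degree at most $r$ whose $r$-jet at $x$ is
$\sigma(x)$. We write $T'_xv$ for the derivative of $x\mapsto T_x$ in the
direction $v\in\RR^m$, which is again a polynomial. Differentiating
$\partial^\beta T_x(x)=\sigma_\beta(x)$ gives
\begin{equation}\label{eq:theta}
  \partial^\beta(T'_xv)(x)=\theta_\beta(v)\qquad\text{for }|\beta|<r.
\end{equation}
We will use twice the following consequence of Taylor's formula. If $U$ is a
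polynomial of degree at most $r$ and $|p'-p|=O(\eta)$, then
\begin{equation}\label{eq:taylor}
  \max_{|\beta|\leqslant r}\ \eta^{|\beta|}\,|\partial^\beta U(p')|
  \leqslant C\max_{|\beta|\leqslant r}\ \eta^{|\beta|}\,|\partial^\beta U(p)|.
\end{equation}

\subsection{The lower bound}

The next proposition, applied to $\phi(x)=(x,\delta(x),0)$, is the first part of
Theorem~\ref{thm:cost}. We denote by $\Jac\phi$ the $m$-dimensional Jacobian of
$\phi$. The idea is to send each point of the deformed cube to the point $x'$ for
which $T_{x'}$ best matches the Taylor polynomial of $f_1$. This map covers a
fixed ball and contracts volumes strongly.

\begin{proposition}\label{prop:lower}
  There is $c>0$, depending only on $\sigma$, such that the following holds for
  small $\epsilon$. Let $\phi:I\to\RR^m\times\RR\times\RR^k$ satisfy
  $|\phi(x)-x|<\epsilon$. Suppose that some map $f_1$, defined near $\phi(I)$,
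  satisfies $\|j^rf_1-\sigma\|<\epsilon$ on $\phi(I)$. Then
  $\int_I\Jac\phi\geqslant c\,\epsilon^{-q(\sigma)}$.
\end{proposition}

\begin{proof}
  Ranks are lower semicontinuous, so the maximum that defines $q=q(\sigma)$ is
  attained at an interior point $x_0$ of $I$. Proceeding by increasing order,
  choose linearly independent scalar components $\mu_1,\dots,\mu_b$ of the forms
  $\theta_\beta(x_0)$ such that, for each $j<r$, exactly $\rk\Theta_j(x_0)$ of
  them have $|\beta|\leqslant j$. Let $D_a$ be the component of $\partial^\beta$
  that corresponds to $\mu_a$, and let $j_a$ be its order. Then
  \[
    \sum_{a=1}^b(r-j_a)=\sum_{j=0}^{r-1}\#\{a\;|\;j_a\leqslant j\}=q.
  \]
  Complete these forms to a basis $\mu_1,\dots,\mu_m$ of the dual of $\RR^m$. For
  $x'$ near $x_0$, a polynomial $U$ of degree at most $r$ and a point $p$, define
  $F(x',U,p)\in\RR^m$ by
  \[
    F_a=D_a(T_{x'}-U)(x')\quad(a\leqslant b),\qquad
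    F_a=\mu_a(x'-\pr p)\quad(a>b),
  \]
  where $\pr$ is the projection onto $\RR^m$. We have $F(x,T_x,x)=0$. By
  \eqref{eq:theta}, $\partial_{x'}F=(\mu_1,\dots,\mu_m)$ at $(x_0,T_{x_0},x_0)$.
  The implicit function theorem gives a smooth solution $x'=X(U,p)$ of $F=0$ near
  this point. We have $X(T_x,x)=x$ on a closed ball $B\subset I$ centered at
  $x_0$. All these choices depend only on $\sigma$.

  For $x\in B$ and $p=\phi(x)$, let $U_x$ be the polynomial of degree at most $r$
  such that
  \[
    \partial^\beta U_x(p)=\partial^\beta f_1(p)\quad(|\beta|<r),\qquad
    \partial^\beta U_x(p)=\sigma_\beta(p)\quad(|\beta|=r).
  \]
  Then $U_x-T_x=O(\epsilon)$. So $\psi(x)=X(U_x,\phi(x))$ is defined on $B$, and
  $|\psi(x)-x|=O(\epsilon)$. By Brouwer's theorem, $\psi(B)$ contains the
  concentric ball of half the radius.

  Differentiate the equations defining $U_x$ in a direction $v$, and denote
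  derivatives in this direction by a dot. For $|\beta|<r$ we obtain
  \[
    \partial^\beta\dot U(p)
    =d(\partial^\beta f_1)(p)\,\dot p-d(\partial^\beta U_x)(p)\,\dot p.
  \]
  This vanishes if $|\beta|<r-1$, and it is $O(\epsilon|\dot p|)$ if
  $|\beta|=r-1$. For $|\beta|=r$ we have
  $\partial^\beta\dot U(p)=d\sigma_\beta(\dot p)=O(|\dot p|)$. By
  \eqref{eq:taylor}, it follows that
  $D_a\dot U(\psi(x))=O(\epsilon^{r-j_a}|\dot p|)$.

  Now differentiate $F(\psi(x),U_x,\phi(x))=0$. The $a$-th component of
  $\partial_{x'}F\cdot d\psi(v)$ is $D_a\dot U(\psi(x))$ if $a\leqslant b$, and it
  is $\mu_a(\pr\dot p)=O(|\dot p|)$ otherwise. Since $\dot p=d\phi(v)$,
  Hadamard's inequality gives
  \[
    |\det\partial_{x'}F|\cdot|\det d\psi|\leqslant C\epsilon^q\Jac\phi.
  \]
  The first factor is bounded below, and
  $\int_B|\det d\psi|\geqslant2^{-m}\vol B$. This proves the proposition.
\end{proof}

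\subsection{Folding a metric into a graph}\label{sub:folding}

The upper bounds rest on a construction that does not involve jets. Given a large
Riemannian metric near $I$, we build a graph and label its points by nearby points
of $\RR^m$. Along any path of small Euclidean diameter in the graph, the label will
move little for the large metric. This is a single scale version of the
Lipschitz light maps of Cheeger and Kleiner \cite{CK}. The slope of the graph will
be bounded by the volume density of the metric.

Let $I_\rho$ be the open $\rho$-neighborhood of $I$ in $\RR^m$. Let $O$ be an open
box containing $I_{3\eta}$.

\begin{definition}\label{def:chain}
  Riemannian metrics $g_0,\dots,g_S$ on $O$ form a \emph{$C_0$-tame chain at scale
  $\eta$} if the following conditions hold.
  \begin{enumerate}[label=(\roman*)]
    \item We have $|v|^2\leqslant\eta^2g_0(v,v)\leqslant C_0|v|^2$. At each point,
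    $g_{s+1}-g_s$ is the square of a linear form.
    \item For $p\in I_{2\eta}$, let $\mathbb B_s(p)\subset\RR^m$ be the open unit
    ball of the quadratic form $g_s(p)$. There is a smooth embedding
    $\Phi_p:\mathbb B_0(p)\to O$ with $\Phi_p(0)=p$ such that, for every $s$,
    \[
      C_0^{-1}g_s(p)\leqslant\Phi_p^*g_s\leqslant C_0\,g_s(p)
      \quad\text{on }\mathbb B_s(p).
    \]
  \end{enumerate}
\end{definition}

We fix such a chain. We write $|\cdot|_s$, $d_s$ and $B_s(p,\rho)$ for the norm,
the distance and the open balls of $g_s$, and we set
$\Delta_s=(\det g_s/\det g_0)^{1/2}$. In this subsection, constants depend only on
$m$, $S$, $C_0$ and the parameters named in each statement. They never depend on
$\eta$.

\begin{proposition}\label{prop:folding}
  Let $0\leqslant s\leqslant S$ and $0<\kappa\leqslant1$. There are constants
  $c\in(0,1]$ and $C$, and smooth maps $\zeta:I_\eta\to[-1,1]$ and
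  $t:I_\eta\to I_{2\eta}$, such that:
  \begin{enumerate}[label=(\alph*)]
    \item $|t(x)-x|\leqslant\kappa\eta$;
    \item $|d\zeta_x(v)|+|dt_x(v)|_s\leqslant C\Delta_s(t(x))\,|v|/\eta$;
    \item if a path in $I_\eta$ has Euclidean diameter at most $c\eta$, and $\zeta$
    has oscillation at most $c$ along it, then its image under $t$ has
    $d_s$-diameter at most $\kappa$.
  \end{enumerate}
\end{proposition}

We begin with some consequences of Definition~\ref{def:chain}. By (i), at most
one eigenvalue of $g_{s+1}$ with respect to $g_s$ differs from $1$. Hence
\begin{equation}\label{eq:rankone}
  |v|_s\leqslant|v|_{s+1}\leqslant\frac{\Delta_{s+1}}{\Delta_s}\,|v|_s.
\end{equation}
By (ii), a path from $p$ that leaves $\Phi_p(\frac12\mathbb B_s(p))$ has
$g_s$-length at least $4\rho_0$, where $\rho_0=1/(8\sqrt{C_0})$. So
$\Phi_p^{-1}$ maps $B_s(p,\rho_0)$ into $\mathbb B_s(p)$, and it is
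$\sqrt{C_0}$-bi-Lipschitz there, from $d_s$ to the norm of $g_s(p)$. Applying (ii)
to $g_0$ and $g_s$ shows that $\Delta_s$ varies by a bounded factor on
$B_s(p,\rho_0)$.

We will localize with colored nets, a device familiar from Assouad's embedding
theorem \cite{Assouad}.

\begin{lemma}\label{lem:net}
  There are constants $L$, $C_1$ and $\rho_1>0$, with
  $C_1\rho_1\leqslant\rho_0/2$, such that the following holds for every $s$ and
  every $0<\rho\leqslant\rho_1$. There are finitely many points $p\in I_{2\eta}$,
  each with a color in $\{1,\dots,L\}$ and a smooth function
  $\chi_p:O\to[0,1]$, such that:
  \begin{itemize}
    \item the balls $B_s(p,\rho)$ cover $I_{2\eta}$;
    \item $\chi_p$ equals $1$ on $B_s(p,2\rho)$, has compact support in
    $B_s(p,C_1\rho)$, and is $(C_1/\rho)$-Lipschitz for $d_s$;
    \item functions of the same color have disjoint supports.
  \end{itemize}
\end{lemma}

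\begin{proof}
  Take a maximal $\rho$-separated subset of $(I_{2\eta},d_s)$, and transport
  radial bump functions by the charts $\Phi_p$. This determines $C_1$, and we set
  $\rho_1=\rho_0/(2C_1)$. A volume count in the chart $\Phi_p$ bounds the number
  of chosen points in $B_s(p,2C_1\rho)$ by a constant $L$. So we can color the
  points one at a time with $L$ colors, giving different colors to points at
  distance less than $2C_1\rho$.
\end{proof}

The next lemma gives a single bounded function that detects the difference
between $g_s$ and $g_{s+1}$.

\begin{lemma}\label{lem:detector}
  Let $s<S$ and $\kappa>0$. There are constants $\kappa'>0$ and $C$, and a smooth
  function $G:O\to[-1,1]$ that is $C$-Lipschitz for $d_{s+1}$, with the following
  property. If a path in $I_{2\eta}$ has $d_s$-diameter at most $\kappa'$, and $G$
  has oscillation at most $\kappa'$ along it, then it has $d_{s+1}$-diameter at
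  most $\kappa$.
\end{lemma}

\begin{proof}
  Apply Lemma~\ref{lem:net} to $g_{s+1}$ with $\rho=\rho_1$. For each chosen
  point $p$, write $g_{s+1}(p)-g_s(p)=\omega_p^2$ and set
  $u_p=\omega_p\circ\Phi_p^{-1}$. On $B_{s+1}(p,\rho_0)$, which is contained in
  $B_s(p,\rho_0)$, the function $u_p$ is $\sqrt{C_0}$-Lipschitz for $d_{s+1}$, and
  \begin{equation}\label{eq:dist}
    d_{s+1}(a,a')\leqslant C_0\big(d_s(a,a')+|u_p(a)-u_p(a')|\big).
  \end{equation}
  For a large constant $K$, set
  \[
    \chi^j=\sum_{p\text{ of color }j}\chi_p,\qquad
    G_j=\sum_{p\text{ of color }j}\chi_p\cos(K^ju_p),\qquad
    G=\frac1L\sum_{j=1}^LG_j,
  \]
  and $\kappa'=K^{-L}$. In the rest of the proof, implied constants do not depend
  on $K$. For $d_{s+1}$, the Lipschitz constant of $\chi^j$ is $O(1)$ and that of
  $G_j$ is $O(K^j)$.

  Consider a path as in the statement, starting at $a$. One of the numbers
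  $\chi^j(a)$ equals $1$, so there is a largest $j$ with
  $\chi^j(a)\geqslant4^{-j}$. Let $p$ be the point of color $j$ with
  $\chi_p(a)>0$. Then $a\in B_{s+1}(p,\rho_0/2)$. As long as the path stays in
  $B_{s+1}(p,\rho_0)$ and $|u_p-u_p(a)|\leqslant2\pi K^{-j}$, it is within
  $d_{s+1}$-distance $O(K^{-j})$ of $a$, by \eqref{eq:dist}. So, for large $K$,
  it cannot leave this ball before $|u_p-u_p(a)|$ reaches $2\pi K^{-j}$.

  Suppose this value is reached, and stop the path at the first such time. On the
  stopped path $\cos(K^ju_p)$ takes both values $\pm1$. So $G_j$ has oscillation
  at least $2\cdot4^{-j}-O(1/K)$. For $i<j$, the oscillation of $G_i$ is $O(1/K)$.
  For $i>j$, we have $|G_i|\leqslant\chi^i\leqslant4^{-i}+O(1/K)$. Hence $LG$ has
  oscillation at least
  \[
    2\cdot4^{-j}-2\sum_{i>j}4^{-i}-O(1/K)\geqslant\tfrac43\,4^{-L}-O(1/K).
  \]
  For large $K$ this exceeds $L\kappa'$, which is a contradiction. So the value is
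  never reached, and the whole path has $d_{s+1}$-diameter $O(1/K)$. This is at
  most $\kappa$ for large $K$.
\end{proof}

In the inductive step we will have two functions, $\zeta$ and $G$, but only one
normal direction. The following loop of maps lets us merge them. Over each small
ball, it freezes the label during part of the loop.

\begin{lemma}\label{lem:collapse}
  Let $s\leqslant S$ and $\kappa''>0$. There are constants
  $\rho\in(0,\kappa'']$ and $C$, and a smooth map
  $H:O\times\RR/L\mathbb Z\to O$, such that:
  \begin{itemize}
    \item $d_s(H(a,\tau),a)\leqslant\kappa''$, and $H$ is $C$-Lipschitz from
    $g_s+d\tau^2$ to $g_s$;
    \item for every $a\in I_{2\eta}$ there is an integer $j$ such that $H$ is
    constant on $B_s(a,\rho)\times[j-\frac14,j+\frac14]$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Apply Lemma~\ref{lem:net} to $g_s$ with a small $\rho$. Let $b:\RR\to[0,1]$ be
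  a smooth function that equals $1$ on $[-\frac14,\frac14]$ and has support in
  $(-\frac12,\frac12)$. Let $1\leqslant j\leqslant L$ and
  $|\tau-j|\leqslant\frac12$. If $a$ is in the support of a function $\chi_p$ of
  color $j$, set
  \[
    H(a,\tau)=\Phi_p\Big(\big(1-b(\tau-j)\chi_p(a)\big)\,\Phi_p^{-1}(a)\Big).
  \]
  Otherwise set $H(a,\tau)=a$. This map is smooth. By (ii), it has bounded
  derivative and moves points by $O(\rho)$, which is at most $\kappa''$ for small
  $\rho$. Any $a\in I_{2\eta}$ lies in some $B_s(p,\rho)$. If $j$ is the color of
  $p$, then $H=p$ on $B_s(a,\rho)\times[j-\frac14,j+\frac14]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:folding}]
  For $s=0$, take $\zeta=0$, $t(x)=x$ and $c=\kappa/\sqrt{C_0}$. Assume the
  proposition holds for $s$ and every $\kappa$. We prove it for $s+1$ and a given
  $\kappa$.

  Lemma~\ref{lem:detector} provides $G$ and $\kappa'$, and we may assume that
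  $\kappa'\leqslant\min(\kappa,\rho_0)$. Lemma~\ref{lem:collapse}, with
  $\kappa''=\kappa'/4$, provides $H$ and $\rho$. The induction hypothesis, with
  $\rho/2$ in place of $\kappa$, provides $\zeta$, $t$ and $c$. Set
  \[
    \tau=\frac{L+1}c\,\zeta,\qquad
    \tilde t=H(t,\tau),\qquad
    \tilde\zeta=\frac12\,G\circ\tilde t+\frac{\kappa'}8\sin2\pi\tau,\qquad
    \tilde c=\min\Big(c,\frac{\kappa'}8\Big).
  \]
  Then $|\tilde\zeta|\leqslant1$ and
  $|\tilde t(x)-x|\leqslant(\kappa'/4+\rho/2)\eta\leqslant\kappa\eta$, which is
  (a).

  Since $d_s(t,\tilde t)<\rho_0$, the densities $\Delta_s(t)$ and
  $\Delta_s(\tilde t)$ are comparable. The chain rule therefore gives
  \[
    |d\tau(v)|+|d\tilde t(v)|_s\leqslant C\Delta_s(\tilde t)\,|v|/\eta.
  \]
  Together with \eqref{eq:rankone} and the Lipschitz bound on $G$, this gives (b).

  For (c), take a path of diameter at most $\tilde c\eta$ along which
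  $\tilde\zeta$ has oscillation at most $\tilde c$. We claim that the oscillation
  of $\zeta$ is less than $c$. Otherwise it is exactly $c$ on some subpath. On
  that subpath $t$ stays in a ball $B_s(a,\rho)$ with $a\in I_{2\eta}$, by the
  induction hypothesis, while $\tau$ sweeps an interval of length $L+1$. Let $j$
  be the integer given by Lemma~\ref{lem:collapse} for $a$. Then $\tau$ takes both
  values $j\pm\frac14$ modulo $L$. At the two corresponding points, $\tilde t$ has
  the same value and $\sin2\pi\tau=\pm1$. So the values of $\tilde\zeta$ differ by
  $\kappa'/4>\tilde c$. This contradiction proves the claim.

  The induction hypothesis now applies to the whole path. Its image under
  $\tilde t$ therefore has $d_s$-diameter at most
  $\rho/2+\kappa'/2\leqslant\kappa'$. The oscillation of $G\circ\tilde t$ is at
  most $2(\tilde c+\kappa'/4)\leqslant\kappa'$. By Lemma~\ref{lem:detector}, the
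  image has $d_{s+1}$-diameter at most $\kappa$.
\end{proof}

\subsection{From a folded graph to an approximation}

Constants may again depend on $\sigma$. We say that a $C_0$-tame chain
\emph{dominates} $\sigma$ if
\begin{equation}\label{eq:dominate}
  |\theta_\beta(v)|\leqslant C_0\,\eta^{r+1-|\beta|}\,|v|_S
  \qquad\text{on }I_{3\eta},\text{ for all }|\beta|<r.
\end{equation}

\begin{proposition}\label{prop:glue}
  Suppose that $\eta$ is small and that a $C_0$-tame chain $g_0,\dots,g_S$ at
  scale $\eta$ dominates $\sigma$. Then $\sigma$ has a holonomic
  $C\eta$-approximation with $|d\delta|\leqslant C\sup_{I_{2\eta}}\Delta_S$ on
  $I_\eta$. Here $C$ depends only on $\sigma$, $S$ and $C_0$.
\end{proposition}

\begin{proof}
  We first compare the polynomials attached to nearby labels. Let
  $a,a'\in I_{2\eta}$ satisfy $d_S(a,a')<1$, and let $|p-a|\leqslant4\eta$. Join
  $a$ to $a'$ by a path of $g_S$-length less than $1$. This path stays within
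  Euclidean distance $\eta$ of $a$. At each of its points $x$ we have
  $|\partial^\beta(T'_xv)(x)|\leqslant C\eta^{r+1-|\beta|}|v|_S$. For $|\beta|<r$
  this follows from \eqref{eq:theta} and \eqref{eq:dominate}, and for $|\beta|=r$
  it follows from $|v|\leqslant\eta|v|_S$. By \eqref{eq:taylor}, the same bounds
  hold when we evaluate at $p$. Integrating along the path gives
  \begin{equation}\label{eq:close}
    |\partial^\beta(T_{a'}-T_a)(p)|\leqslant C\eta^{r+1-|\beta|}
    \qquad\text{for }|\beta|\leqslant r.
  \end{equation}

  Take $\zeta$, $t$ and $c$ from Proposition~\ref{prop:folding}, with $s=S$ and
  $\kappa=1/2$. The function $\delta=\eta\zeta$ satisfies $|\delta|\leqslant\eta$
  and has the announced slope. We define $f_1$ on the open set
  \[
    W=\big\{(x,y,z)\;\big|\;x\in I_\eta,\ |y-\delta(x)|<c\eta/3,\ |z|<\eta\big\}
  \]
  by gluing polynomials, as in Whitney's extension theorem. Cover
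  $\RR^m\times\RR\times\RR^k$, with bounded multiplicity, by open cubes $Q_\nu$ of
  diameter $c\eta/3$ that carry a partition of unity $\psi_\nu$ with
  $|\partial^\beta\psi_\nu|\leqslant C\eta^{-|\beta|}$ for $|\beta|\leqslant r$.
  In each connected component $V$ of $W\cap Q_\nu$, choose a point, and let $x_V$
  be its projection to $\RR^m$. Define $F_\nu$ on $W\cap Q_\nu$ by
  $F_\nu=T_{t(x_V)}$ on $V$. Then $f_1=\sum_\nu\psi_\nu F_\nu$ is smooth on $W$.

  Fix $p=(x,y,z)\in W$ and set $a=t(x)$, so that $|p-a|\leqslant4\eta$. Let $V$ be
  a component of some $W\cap Q_\nu$ that contains $p$. A path in $V$ from $p$ to
  the chosen point projects to a path from $x$ to $x_V$. This projection has
  diameter at most $c\eta$, and $\delta$ has oscillation at most $c\eta$ along it.
  By (c), $d_S(a,t(x_V))\leqslant1/2$. So we can apply \eqref{eq:close} and the
  Leibniz rule to
  \[
    f_1-T_a=\sum_\nu\psi_\nu\,(F_\nu-T_a).
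  \]
  We obtain
  $|\partial^\beta(f_1-T_a)(p)|\leqslant C\eta^{r+1-|\beta|}\leqslant C\eta$ for
  $|\beta|\leqslant r$. Finally $j^rT_a(p)-\sigma(p)=O(\eta)$, because
  $j^rT_a(a)=\sigma(a)$. Hence $\|j^rf_1-\sigma\|<C\eta$ on $W$.
\end{proof}

\subsection{Two chains of metrics}

It remains to construct, for all small $\eta$, a dominating chain with $S$ and
$C_0$ independent of $\eta$ and with the right density $\Delta_S$. The upper
bounds then follow from Proposition~\ref{prop:glue}, applied with
$\eta=\epsilon/C$. We fix a small open box $O$ around $I$ such that all the data
are defined near its closure.

\begin{proof}[Proof of the second part of Theorem~\ref{thm:cost}]
  Start from $g_0=\eta^{-2}\sum dx_i^2$. Add, one at a time, the squares of the
  $m$ forms $\eta^{-(r-j_0)}dx_i$. Then add the squares of the scalar components
  of the forms $\eta^{-(r+1-j_0)}\theta_\beta$ with $|\beta|=j_0$.

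  Between two points at distance $O(\eta)$, each form of the second kind changes
  by $O(\eta^{-(r-j_0)})$. This change has bounded norm for the constant metric
  $g_m$. Hence the values of any $g_s$ at two such points are comparable, and the
  chain is tame with $\Phi_p(u)=p+u$.

  At a point $x\in I$, all eigenvalues of $g_S$ with respect to $g_0$ are
  $O(\eta^{-2(r-j_0)})$, and all but $\rk\Theta_{j_0}(x)$ of them are
  $O(\eta^{-2(r-1-j_0)})$. So $\Delta_S\leqslant C\eta^{-q^+(\sigma)}$ on $I$. By
  the comparison above, this also holds on $I_{2\eta}$.

  We check \eqref{eq:dominate}. For $|\beta|=j_0$ it holds by construction. For
  $|\beta|>j_0$ it follows from $|v|\leqslant\eta^{r-j_0}|v|_S$. For
  $|\beta|<j_0$, the form $\theta_\beta$ vanishes on $I$. So do all its
  derivatives, since $I$ is the closure of its interior. Thus
  $\theta_\beta=O(\eta^r)$ on $I_{3\eta}$, which suffices since
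  $|v|\leqslant\eta|v|_S$.
\end{proof}

In the constant rank case, the kernels of the defects need not be integrable and
linear charts are no longer enough. We use exponential coordinates for a weighted
frame, in the manner of Nagel, Stein and Wainger \cite{NSW}.

\begin{proof}[Proof of the third part of Theorem~\ref{thm:cost}]
  The kernels $\K_j=\ker\Theta_j$ form a flag of subbundles
  $\K_{r-1}\subset\dots\subset\K_0\subset\K_{-1}=T\RR^m$ near the closure of $O$.
  Choose a frame $X_1,\dots,X_m$ there, and weights $w_a\in\{0,\dots,r\}$, such
  that the $X_a$ with $w_a\leqslant w$ span $\K_{r-1-w}$ for each
  $w\in\{0,\dots,r\}$. Then $\sum_aw_a=q(\sigma)$.

  For $|\beta|\leqslant r-2$, differentiating the definition of $\theta_\beta$
  gives $d\theta_\beta=\sum_idx_i\wedge\theta_{\beta+1_i}$. Hence the bracket of
  two sections of $\K_{j+1}$ is a section of $\K_j$. Writing
  $[X_a,X_b]=\sum_e\gamma_{ab}^eX_e$, we get
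  \begin{equation}\label{eq:bracket}
    \gamma_{ab}^e\not\equiv0\quad\Longrightarrow\quad
    w_e\leqslant\max(w_a,w_b)+1.
  \end{equation}
  After multiplying the frame by a small constant, we may assume that
  $|\sum u_aX_a|\leqslant|u|$ for all $u\in\RR^m$ and that
  $\sum_{a,b,e}|\gamma_{ab}^e|\leqslant1/4$.

  Go from $w^0=0$ to $w^S=(w_1,\dots,w_m)$ in $S=q(\sigma)$ steps. At each step,
  add $1$ to a smallest entry among those that have not reached their final value.
  Each $w^s$ satisfies \eqref{eq:bracket}. This is clear if the entries $a$ and
  $b$ both have their final value. If, say, the entry $a$ does not, then no entry
  of $w^s$ exceeds $w_a^s+1$.

  Let $g_s$ be the metric for which the fields $Y_a=\eta^{1+w_a^s}X_a$ are
  orthonormal. Condition (i) of Definition~\ref{def:chain} holds, and
  $\Delta_S=\eta^{-q(\sigma)}$. We have $\theta_\beta(X_a)=0$ unless
  $w_a\geqslant r-|\beta|$, which gives \eqref{eq:dominate}.

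  For (ii), let $\Phi_p$ send $\sum u_aX_a(p)$ to the image of $p$ under the time
  one flow of $\sum u_aX_a$. This map depends on neither $s$ nor $\eta$, and its
  derivative at $0$ is the identity. For small $\eta$, it therefore embeds
  $\mathbb B_0(p)$ in $O$ for all $p\in I_{2\eta}$. Fix $s$. The structure
  functions of the frame $(Y_a)$ are
  $\eta^{1+w_a^s+w_b^s-w_e^s}\gamma_{ab}^e$. By \eqref{eq:bracket}, the sum of
  their absolute values is at most $1/4$.

  Let $u,v\in\RR^m$ with $|u|<1$, and let $\phi(\tau,\lambda)$ be the image of $p$
  under the time $\tau$ flow of $\sum(u_a+\lambda v_a)Y_a$. Let $\omega$ be the
  $\RR^m$-valued form dual to $(Y_a)$, and set
  $\xi(\tau)=\omega(\partial_\lambda\phi(\tau,0))$. Then $\xi(0)=0$ and
  \[
    \xi'(\tau)=v+d\omega(\partial_\tau\phi,\partial_\lambda\phi),
    \qquad\text{so}\qquad
    |\xi'-v|\leqslant\tfrac14|\xi|.
  \]
  It follows that $\max_{[0,1]}|\xi|\leqslant\frac43|v|$, and then that
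  $|\xi(1)-v|\leqslant\frac13|v|$. Now $|\xi(1)|$ is the $\Phi_p^*g_s$-norm of the
  vector $\sum v_aY_a(p)$ at the point $\sum u_aY_a(p)$, while $|v|$ is its
  $g_s(p)$-norm. This proves (ii).
\end{proof}

\begin{remark}\label{rem:width}
  Let $q=q(\sigma)\geqslant1$, and suppose that $q=q^+(\sigma)$ or that the ranks
  are constant. Then the largest radius of a neighborhood of $A_\delta$ on which a
  holonomic $\epsilon$-approximation can be valid is of order $\epsilon^{q+1}$.

  Indeed, by the slope bound, the set $W$ in the proof of
  Proposition~\ref{prop:glue} contains a neighborhood of $A_\delta$ of radius
  $c\,\epsilon^{q+1}$. Conversely, suppose that $\|j^rf_1-\sigma\|<\epsilon$ on the
  $\rho$-neighborhood of $A_\delta$. Extend $\delta|_I$ to $\RR^m$ using the
  nearest point projection onto $I$, and mollify it with a non-negative kernel
  supported in the ball of radius $\rho/2$. The result $\tilde\delta$ has slope
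  $O(\epsilon/\rho)$. By the intermediate value theorem, for each $x\in I$ we have
  $\tilde\delta(x)=\delta(x')$ for some $x'\in I$ with $|x'-x|\leqslant\rho/2$.
  So $(\tilde\delta,f_1)$ is again a holonomic $\epsilon$-approximation. The lower
  bound gives $1+C\epsilon/\rho\geqslant c\,\epsilon^{-q}$, that is,
  $\rho=O(\epsilon^{q+1})$.
\end{remark}

\end{document}
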